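# Quasi-Polynomial Sample Complexity for Inverse Optimal Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inverse optimal transport (iOT) infers a ground cost from matched pairs drawn from an entropic transport plan. When the marginals are unknown, the available guarantees require a number of pairs that is exponential in the dimension $d$. We show that for bilinear costs and strongly log-concave marginals the true sample complexity is quasi-polynomial. One polynomial regression recovers the cost matrix to accuracy $\delta$ in operator norm, and hence its support, with no irrepresentability condition and no smoothness of the marginals. If one marginal has a smooth log-density, then $d^{O(\epsilon^{-1}\log^3(2/\epsilon\delta))}$ samples and operations suffice at entropic regularization $\epsilon$. This is polynomial in $d$ for every fixed $\epsilon$ and $\delta$. Conversely, for small $\delta$ and large $d$, every method needs $d^{\Omega(\epsilon^{-1/2}\log(1/\delta))}$ samples, even to decide whether one entry of a diagonal cost is zero. The upper bound rests on a dimension-free polynomial approximation theorem for entropic maps.

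## 1 Introduction

In matching markets and in multimodal data, one observes who is paired with whom and asks which features drive the pairing. Inverse optimal transport answers this by fitting a cost whose entropic transport plan explains the pairs. The question is of most interest when there are many features, which is why sparse and low-rank costs were introduced. Yet the $n^{-1/2}$ rates known for iOT have constants that grow exponentially with the number of features. A bilinear cost has only $d^2$ entries, so the difficulty must come from the two unknown marginals. This paper determines how much they cost, up to the powers in a polylogarithmic exponent, for a standard nonparametric class of marginals.

### 1.1 Previous Works

**Inverse Optimal Transport.** Dupuy and Galichon (2014) estimate a bilinear cost by convex likelihood maximization, and Carlier et al. (2023) add an $\ell_1$ penalty. Our starting point is Andrade, Peyré and Poon (2023). They prove that the penalized estimator recovers the support of a cost $A$ when a certificate is non-degenerate. Their sample size contains the factor $\exp(C\|A\|_1/\epsilon)$, which is exponential in $d$ already for $A=\mathrm{Id}$. They also observe that the certificate can degenerate for small $\epsilon$.

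Later works treat unbalanced problems (Andrade et al., 2025), vanishing regularization (Peyré et al., 2026) and finite state spaces (Dong et al., 2026). To our knowledge, no bound that is subexponential in $d$ was known for a nonparametric class of marginals.

**Sample complexity of entropic OT.** The forward problem also has parametric rates for fixed $d$ and $\epsilon$. The constants are exponential either in the (intrinsic) dimension or in the range of the cost (Genevay et al., 2019; Mena and Niles-Weed, 2019; Rigollet and Stromme, 2025; González-Sanz et al., 2026). For $d$ features of unit variance, both are exponential in $d$. From the forward theory we borrow the covariance argument by which Chewi and Pooladian (2023) bound the first derivative of the entropic map.

**Semiparametric estimation.** In statistics, bilinear iOT is the log-bilinear association model (Osius, 2009). Our estimator uses the average derivative idea of Härdle and Stoker (1989). Like score matching (Hyvärinen, 2005), it avoids normalizing constants by differentiating. Our lower bound perturbs two nuisance functions in a correlated way, as in Robins et al. (2009).

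**Polynomials and log-concave measures.** Bizeul and Klartag (2025) study polynomial regression of Lipschitz functions under log-concave laws. They have since announced that strongly log-concave laws have the Gaussian approximation rate $k^{-1/2}$ in the degree $k$ (see Lange et al., 2026, Appendix A). We need a much faster rate, for a smaller class of functions.

Two of our lemmas are not claimed as new. Lemma 7 is a short consequence of the heat flow calculus of Klartag and Putterman (2021), and is closely related to that announcement. Lemma 6 is an iterated Poincaré inequality for Appell polynomials, a tool that also appears in recent work on log-concave Poincaré constants (e.g. Balasubramanian and Kasiviswanathan, 2026). We prove both.

### 1.2 Contributions

The main results are Theorems 4 and 5.

- Theorem 4 gives a closed-form estimator with quasi-polynomial sample and time complexity, for all strongly log-concave marginals with non-degenerate covariances. The exponent of $d$ does not depend on $d$ when one marginal is smooth. The cost may be singular or non-symmetric, and no certificate is needed for sparsistency.
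- Theorem 5 shows that no estimator has sample complexity polynomial in $d$ and $1/\delta$, even for diagonal costs and smooth marginals.

For example, fix $\epsilon$ and a condition number $\kappa\ge4$, and ask for accuracy $\delta=1/d$. For large $d$, the minimax number of samples then lies between $\exp(c\log^2d)$ and $\exp(C\log^4d)$, with $c,C$ depending on $\epsilon$ and $\kappa$. By comparison, Proposition 1 shows that the exponential cost of the usual $\ell_1$ estimator is not an artifact of its analysis.

The analytic input is Theorem 3. With Proposition 2, it shows that polynomials of degree $k$ approximate entropic maps with error $\exp(-ck^{1/3})$, uniformly in the dimension.

## 2 Inverse optimal transport

We write $|\cdot|$ for the Euclidean norm of a vector or tensor, $\|\cdot\|$ for the operator norm, and $\mathcal P_k$ for the polynomials of degree at most $k$ on $\mathbb R^d$. From now on $c$ and $C$ are positive universal constants that may change from line to line.

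**The forward problem.** Let $\alpha,\beta$ be probability measures on $\mathbb R^d$ with finite second moments, let $c_A(x,y)=x^\top Ay$, and let $0<\epsilon\le1$. The entropic plan is

$$\mathrm{Sink}(c_A,\epsilon)=\operatorname*{argmax}_{\pi\in\mathcal U(\alpha,\beta)}\ \int c_A\,d\pi-\frac\epsilon2\,\mathrm{KL}(\pi\,|\,\alpha\otimes\beta),$$

where $\mathcal U(\alpha,\beta)$ is the set of couplings. It is the unique coupling of the form

$$d\pi=\exp\big(x^\top\Theta y-\varphi(x)-\psi(y)\big)\,d\alpha\,d\beta,\qquad \Theta=2A/\epsilon, \tag{1}$$

with $\varphi\in L^1(\alpha)$ and $\psi\in L^1(\beta)$ (Nutz, 2021).

**The inverse problem.** We observe independent pairs $(x_i,y_i)_{i=1}^n$ with law $\mathrm{Sink}(c_A,\epsilon)$ and want to recover $A$. The marginals are unknown. Since the plan depends only on $A/\epsilon$, we take $\epsilon$ as given and assume $\|A\|\le1$.

### 2.1 Assumptions on the marginals

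Call a density $e^{-W}$ *strongly log-concave* if $W-|x|^2/2$ is convex, with the value $+\infty$ allowed. For $\kappa\ge1$ we use two classes.

- $\mathcal C_\kappa$ contains the strongly log-concave laws with covariance at least $\mathrm{Id}/\kappa$. They may be non-smooth or compactly supported.
- $\mathcal S_\kappa\subset\mathcal C_\kappa$ contains those with $W\in C^2$ and $\mathrm{Id}\preceq\nabla^2W\preceq\kappa\,\mathrm{Id}$.

Covariance bounds alone would not be enough. Let $\alpha=\beta$ be uniform on $\{\pm\sqrt d\,e_i\}$, which has identity covariance. For $A=\mathrm{Id}$ and for $A=\mathrm{Id}/2$, the potentials in (1) are constant and the plan gives mass at most $2de^{-d/\epsilon}$ to $\{x\ne y\}$. Telling these two costs apart takes exponentially many samples.

### 2.2 The finite sample problem

The usual estimator plugs in the empirical plan $\hat\pi_n$ and its marginals $\hat\alpha_n,\hat\beta_n$:

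$$A_n^\lambda\in\operatorname*{argmin}_M\ \lambda\|M\|_1+\mathcal L_n(M),\qquad \mathcal L_n(M)=\max_{\pi\in\mathcal U(\hat\alpha_n,\hat\beta_n)}\int c_M\,d(\pi-\hat\pi_n)-\frac\epsilon2\mathrm{KL}(\pi|\hat\alpha_n\otimes\hat\beta_n).$$

Here $\|M\|_1$ is the sum of the absolute values of the entries. In high dimension this estimator collapses towards zero.

**Proposition 1.** *Let $\alpha=\beta=\mathcal N(0,\mathrm{Id})$ and $A=\mathrm{Id}$. With probability at least $1-n^2e^{-cd}$, for all $\lambda>0$,*

$$\|A_n^\lambda-A\|\ge1-\frac{1+2\log(1+n/\lambda)}d .$$

The proof is in Appendix A. The mechanism is the $\log n$ ceiling on empirical mutual information (McAllester and Stratos, 2020). We therefore avoid solving a transport problem between the samples.

## 3 The regression formula for the cost

Let $m(x)$ and $\Sigma(x)$ be the mean and covariance of $y$ given $x$ under (1), so that $m$ is the entropic map. Write $\nabla m$ for the matrix with columns $\nabla m_j$, and set

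$$J=\mathbb E\,\nabla m(x),\qquad R=\mathbb E\,\Sigma(x)=\mathbb E\,(y-m(x))(y-m(x))^\top .$$

**Proposition 2.** *Let $\alpha,\beta\in\mathcal C_\kappa$ and $\tau=4/\epsilon^2$. If $\alpha\in\mathcal S_\kappa$, one may instead take $\tau=4\sqrt\kappa/\epsilon$. Then $m$ extends smoothly to $\mathbb R^d$, and:*

1. *$\nabla m(x)=\Theta\,\Sigma(x)$ for all $x$;*
2. *$|\nabla^l(\theta\cdot m)(x)|\le l!\,\tau^{l/2}$ for all $x$, all unit vectors $\theta$ and all $l\ge1$;*
3. *$R\succeq\mathrm{Id}/(2\kappa\tau)$.*

*In particular,*

$$A=\frac\epsilon2\,JR^{-1}. \tag{2}$$

Formula (2) reduces iOT to a regression in $d$ variables. The norm in item 2 is the Euclidean norm of all $d^l$ partial derivatives together, and the next theorem shows that such bounds make the regression tractable.

**Theorem 3.** *Let $\nu$ be strongly log-concave on $\mathbb R^d$ and let $\tau\ge1$. Let $f$ be smooth, with $|\nabla^lf|\le l!\,\tau^{l/2}$ everywhere for all $l\ge1$. Then for all integers $Q\ge1$ and $k\ge256\,\tau Q^3$,*

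$$\min_{p\in\mathcal P_k}\|f-p\|_{L^2(\nu)}\le3\sqrt\tau\,e^{-Q}.$$

Both statements are proved in Appendix B.

### 3.1 Intuition behind Theorem 3

The Taylor series of $f$ is only known to converge within distance $\tau^{-1/2}$, so one global expansion will not do. We test $f$ against a function $g$ orthogonal to $\mathcal P_k$, and we condition on a noisy observation $x+\sqrt s\,Z$.

The conditional law has radius about $\sqrt{sd}$, but its Poincaré constant is at most $s$. Under this law, $f$ is therefore within $Q!\,(\tau s)^{Q/2}$ of a polynomial of degree less than $Q$, whatever the dimension. On the other hand, the noise nearly erases $g$, whose conditional mean has size $e^{-cks}$. An interpolation inequality extends this smallness to the conditional correlations of $g$ with these local polynomials. Taking $\tau s\approx Q^{-2}$ and $ks\approx Q$ gives the theorem.

## 4 Sample complexity bounds

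The estimator has two parameters, a degree $k$ and a small noise level $\sigma$.

1. Set $\tilde x_i=x_i+\sigma Z_i$, with independent $Z_i\sim\mathcal N(0,\mathrm{Id})$.
2. Compute the least squares fit $p_n\in\operatorname*{argmin}_{p\in(\mathcal P_k)^d}\sum_i|y_i-p(\tilde x_i)|^2$.
3. Return $A_n=\frac\epsilon2J_nR_n^{-1}$ (or $0$ if $R_n$ is singular), where

$$J_n=\frac1n\sum_i\nabla p_n(\tilde x_i),\qquad R_n=\frac1n\sum_i\big(y_i-p_n(\tilde x_i)\big)\big(y_i-p_n(\tilde x_i)\big)^\top .$$

This takes $n\,(2d)^{O(k)}$ arithmetic operations.

**Theorem 4.** *There are universal constants $C_0,C_1,C_2$ with the following property. Let $\epsilon,\delta,\eta\in(0,1]$, $\|A\|\le1$ and $\alpha,\beta\in\mathcal C_\kappa$. Put $B=2d\kappa/(\epsilon\delta)$ and $\sigma=B^{-C_0}$, and choose the degree as follows:*

- *(a) in general, $k=\lceil C_1\,\epsilon^{-2}\log^3B\rceil$;*
- *(b) if $\alpha\in\mathcal S_\kappa$, one may take $k=\big\lceil C_1\sqrt\kappa\,\epsilon^{-1}\log^3\big(2\kappa/(\epsilon\delta)\big)\big\rceil$.*

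*If $n\ge(2d)^{C_2k}/\eta$, then with probability at least $1-\eta$,*

$$\|A_n-A\|\le\delta .$$

*On this event, if all nonzero entries of $A$ exceed $2\delta$ in absolute value, then thresholding the entries of $A_n$ at $\delta$ recovers the support and signs of $A$.*

**Main idea behind Theorem 4.** By Theorem 3, the regression of degree $k$ has a very small bias in $L^2$, and this controls $R_n$. For $J_n$ we must pass from a function to its average derivative. Integration by parts does this at the price of the square root of the Fisher information of $\tilde x$. In case (b) the information is at most $\kappa$. In case (a) the added noise makes it polynomial in $B$, and only its logarithm enters the degree. The details are in Appendix C.

## 5 Nearly Gaussian distributions

For Gaussian marginals $m$ is affine, so degree $k=1$ has no bias. Formula (2) then reads the cost off the off-diagonal block of the joint precision matrix. The next theorem shows that this simplicity does not survive smooth perturbations of the marginals.

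**Theorem 5.** *There are universal constants $c_3,C_3>0$ with the following property. Let $\epsilon\in(0,1]$ and $0<\delta\le(\epsilon/2)^{C_3}$, and put*

$$r=\lfloor c_3\,\epsilon^{-1/2}\log(1/\delta)\rfloor,\qquad A^{(0)}=\mathrm{diag}(0,1,\dots,1),\qquad A^{(1)}=\mathrm{diag}(\delta,1,\dots,1).$$

*Suppose that $d\ge C_3r^2/\epsilon^4$ and $n\le d^{\,r/4}$. Then for every test between $A^{(0)}$ and $A^{(1)}$ based on $n$ pairs, there are $\alpha,\beta\in\mathcal S_4$ and $j\in\{0,1\}$ such that the test errs with probability greater than $1/3$ under $\mathrm{Sink}(c_{A^{(j)}},\epsilon)$.*

**Interpretation.** With this many samples, neither support recovery nor estimation with error below $\delta/2$ is possible, whatever the computing time. Both costs have at most one nonzero entry per row. Row sparsity therefore does not bring the $\log d$ sample sizes familiar from the graphical Lasso. The growth of $r$ as $\epsilon\to0$ also shows that the difficulty at small $\epsilon$ belongs to the problem, and not only to the $\ell_1$ method.

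**Main idea behind Theorem 5.** Write $x=(u,x')$ and $y=(v,y')$. Under $A^{(0)}$ the features $u$ and $v$ do not interact. We shift them by random high-degree functions of $x'$ and $y'$ respectively, which changes only the marginals. Since $x'$ and $y'$ are matched, the shifts create a covariance between $u$ and $v$. We design the random functions so that this covariance is almost constant on matched pairs and almost zero across different pairs. The data then look Gaussian, with a direct interaction between $u$ and $v$. The proof is in Appendix D.

## Conclusion

With unknown strongly log-concave marginals, a bilinear cost can be learned with quasi-polynomial resources, and no polynomial bound in $d$ and $1/\delta$ is possible. The exact exponent remains open. For smooth marginals and small $\delta$, it lies between $\epsilon^{-1/2}\log(1/\delta)$ and $\epsilon^{-1}\log^3(1/\delta)$, up to constants. The constants in our degree are large, and Theorem 4 does not replace the $n^{-1/2}$ rates available when $d$ is fixed and $n\to\infty$. Nonlinear cost features and merely log-concave marginals are not covered.

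## A Proof of Proposition 1

The plan is Gaussian, with a coordinatewise correlation $\rho$ satisfying $\rho/(1-\rho^2)=2/\epsilon$. Hence $\rho>3/4$. By Bernstein's inequality, with probability at least $1-n^2e^{-cd}$ we have $x_i\cdot y_i\ge d/2$ for all $i$ and $x_i\cdot y_j\le d/4$ for all $i\ne j$.

Put $\bar{\mathcal L}=\mathcal L_n+\frac\epsilon2\log n$. Choosing $\pi=\hat\pi_n$ shows that $\bar{\mathcal L}\ge0$. Dropping the second marginal constraint gives, for $t\ge0$,

$$\bar{\mathcal L}(t\,\mathrm{Id})\le\frac\epsilon{2n}\sum_i\log\sum_je^{2t(x_i\cdot y_j-x_i\cdot y_i)/\epsilon}\le\frac{\epsilon n}2e^{-td/(2\epsilon)}.$$

Take $td=2\epsilon\log(1+n/\lambda)$, so that the right side is at most $\epsilon\lambda/2$. Comparing the objective at $A_n^\lambda$ and at $t\,\mathrm{Id}$ yields $\|A_n^\lambda\|_1\le1+2\log(1+n/\lambda)$. Some diagonal entry of $A_n^\lambda$ is at most this bound divided by $d$. ∎

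## B Proofs for Section 3

We use three standard facts about a probability density $e^{-W}$.

- **(F1)** If $W-x^\top Hx/2$ is convex for some $H\succ0$, then $\mathrm{Var}(f)\le\mathbb E[\nabla f^\top H^{-1}\nabla f]$ (Brascamp and Lieb, 1976).
- **(F2)** If $W$ is $C^2$ and strongly convex with bounded Hessian, then $\mathbb E[\nabla W\nabla W^\top]=\mathbb E\nabla^2W$, and the covariance is at least $(\mathbb E\nabla^2W)^{-1}$ (Cramér–Rao).
- **(F3)** If $W$ is convex and $p\in\mathcal P_k$, then $\|p\|_{L^4}\le C^k\|p\|_{L^1}$ (Carbery and Wright, 2001).

### B.1 Appell expansions

Let $\mu$ have all exponential moments and Poincaré constant at most $P$, meaning that $\mathrm{Var}_\mu f\le P\,\mathbb E_\mu|\nabla f|^2$. Let $\mu_w$ be its tilt, with density $e^{w\cdot x}/\mathbb E_\mu e^{w\cdot x}$ with respect to $\mu$. The Appell tensor $\mathcal A_l(x)$ is the $l$-th derivative of this density in $w$ at $w=0$. It is a polynomial of degree $l$ in $x$.

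**Lemma 6.** *(i) For $g\in L^2(\mu)$,*

$$\nabla_w^l\,\mathbb E_{\mu_w}g\,\big|_{w=0}=\mathbb E_\mu[g\mathcal A_l],\qquad |\mathbb E_\mu[g\mathcal A_l]|\le l!\,P^{l/2}\|g\|_{L^2(\mu)}.$$

*(ii) If $f$ is smooth and its derivatives have polynomial growth, then*

$$\Big\|f-\sum_{l<Q}\frac1{l!}\langle\mathbb E_\mu\nabla^lf,\mathcal A_l\rangle\Big\|_{L^2(\mu)}\le P^{Q/2}\|\nabla^Qf\|_{L^2(\mu)}.$$

*Proof.* Suppose that $\mathbb E_\mu\nabla^ih=0$ for all $i<l$. Applying the Poincaré inequality to each partial derivative in turn gives

$$\|h\|_{L^2(\mu)}\le P^{l/2}\|\nabla^lh\|_{L^2(\mu)}. \tag{3}$$

The $i$-th derivative in $x$ of the tilted density has $\mu$-mean $w^{\otimes i}$. So for a symmetric $l$-tensor $T$, the polynomial $h=\langle T,\mathcal A_l\rangle$ satisfies $\mathbb E_\mu\nabla^ih=0$ for $i\neq l$, and $\nabla^lh=l!\,T$. By (3), $\|h\|_{L^2}\le l!\,P^{l/2}|T|$.

The identity in (i) is differentiation under the integral, and the bound now follows from Cauchy–Schwarz. In (ii), the function inside the norm has mean-zero derivatives of all orders below $Q$, and its $Q$-th derivative is $\nabla^Qf$. So (3) applies. ∎

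### B.2 Proof of Proposition 2

The marginal constraints give, almost everywhere,

$$\varphi(x)=\log\int e^{x^\top\Theta y-\psi(y)}d\beta(y),\qquad\psi(y)=\log\int e^{x^\top\Theta y-\varphi(x)}d\alpha(x).$$

We use these formulas to define $\varphi$ and $\psi$ everywhere. By Jensen's inequality both have affine lower bounds. Since the marginals have all exponential moments, both are finite, smooth and convex on $\mathbb R^d$.

The conditional law $d\beta_x\propto e^{x^\top\Theta y-\psi(y)}d\beta$ is thus defined and strongly log-concave for every $x$. Differentiating its mean gives item 1, and (F1) gives $\Sigma(x)\preceq\mathrm{Id}$.

*The law of $\Theta y$ under $\beta_x$ has Poincaré constant at most $\tau$.* Let $S=\|\Theta\|\le2/\epsilon$. By (F1) the constant is at most $S^2$, which settles the general case.

For $\alpha\in\mathcal S_\kappa$ we follow Chewi and Pooladian (2023). Since $\nabla^2\varphi=\Theta\Sigma\Theta^\top$, the number $t=\sup_x\|\nabla^2\varphi(x)\|$ is finite. The potential of $x$ given $y$ has Hessian at most $(\kappa+t)\mathrm{Id}$, so (F2) gives

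$$\nabla^2\psi=\Theta^\top\mathrm{Cov}(x|y)\,\Theta\succeq\frac{\Theta^\top\Theta}{\kappa+t}.$$

By (F1) with $H=\mathrm{Id}+\Theta^\top\Theta/(\kappa+t)$, the Poincaré constant is at most

$$P=\|\Theta H^{-1}\Theta^\top\|=\frac{S^2(\kappa+t)}{\kappa+t+S^2}.$$

Testing on linear functions gives $t\le P$, that is, $t(\kappa+t)\le S^2\kappa$. Hence $t\le S\sqrt\kappa$, and $P\le\min(S^2,\kappa+S\sqrt\kappa)\le2S\sqrt\kappa\le\tau$.

*Items 2 and 3.* The measure $\beta_{x+w}$ is the tilt of $\beta_x$ by $e^{w\cdot\Theta y}$. Apply Lemma 6(i) to the law of $\Theta y$, with $g$ the conditional expectation of $\theta\cdot(y-m(x))$ given $\Theta y$. For $l\ge1$ this gives

$$|\nabla^l(\theta\cdot m)(x)|\le l!\,\tau^{l/2}\big(\theta^\top\Sigma(x)\theta\big)^{1/2},$$

which implies item 2. The case $l=1$ and (F1) for $\alpha$ give

$$\kappa^{-1}\le\mathrm{Var}(\theta\cdot y)=\theta^\top R\theta+\mathrm{Var}(\theta\cdot m(x))\le(1+\tau)\,\theta^\top R\theta .$$

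Since $\tau\ge1$, item 3 follows. ∎

### B.3 Gaussian smoothing

Let $X\sim\nu$ be strongly log-concave, and let $\nu_s=e^{-W_s}$ be the law of $X+\sqrt sZ$. Let $\nu^{s,z}$ be the law of $X$ given $X+\sqrt sZ=z$. By (F1), its Poincaré constant is at most $s/(1+s)$. Since $\nabla^2W_s(z)=s^{-1}\mathrm{Id}-s^{-2}\mathrm{Cov}(\nu^{s,z})$, we have

$$(1+s)^{-1}\mathrm{Id}\preceq\nabla^2W_s\preceq s^{-1}\mathrm{Id}. \tag{4}$$

For $g$ of polynomial growth, put $g_s(z)=\int g\,d\nu^{s,z}$ and

$$N_0(s)=\int g_s^2\,d\nu_s,\qquad N_1(s)=\int|\nabla g_s|^2d\nu_s.$$

We quote the following from Klartag and Putterman (2021, Lemma 2.2 and Proposition 2.3). The derivatives of $W_s$ grow at most polynomially. The function $g_s$ and its derivatives, multiplied by $e^{-W_s/2}$, decay faster than every exponential. Moreover,

$$N_0'=-N_1,\qquad N_1'=-\int\big(|\nabla^2g_s|^2+2\,\nabla g_s^\top\nabla^2W_s\nabla g_s\big)\,d\nu_s. \tag{5}$$

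Their hypothesis is that $g$ times the square root of the density of $\nu$ decays faster than every exponential. It holds here because $\nu$ has Gaussian decay.

Let $h$ be a polynomial, or $g_s$, or a partial derivative of $g_s$, and let $L=\Delta-\nabla W_s\cdot\nabla$. Integration by parts gives $\int|\nabla h|^2d\nu_s=-\int hLh\,d\nu_s$. Cauchy–Schwarz and Bochner's formula for $\int(Lh)^2d\nu_s$ then yield

$$\Big(\int|\nabla h|^2d\nu_s\Big)^2\le\int h^2d\nu_s\int\big(|\nabla^2h|^2+\nabla h^\top\nabla^2W_s\nabla h\big)\,d\nu_s. \tag{6}$$

Put $w_l(h)=s^{l/2}\|\nabla^lh\|_{L^2(\nu_s)}$. Apply the square root of (6) to each component of $\nabla^{l-1}h$, sum using Cauchy–Schwarz, and use (4). This gives

$$w_l^2\le w_{l-1}\big(w_{l+1}^2+w_l^2\big)^{1/2}\qquad(l\ge1). \tag{7}$$

**Lemma 7.** *If $g$ has polynomial growth, $\|g\|_{L^2(\nu)}=1$ and $g\perp\mathcal P_k$, then $N_0(s)\le(1+s)^{-(k+1)}$ for all $s>0$.*

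*Proof.* We first show that $N_0(s)=O(s^{-(k+1)})$ as $s\to\infty$. In this step constants may depend on $\nu$, $g$, $k$ and $d$. With $u=s^{-1/2}$ and $\xi\sim\mathcal N(0,\mathrm{Id})$,

$$N_0(s)=\mathbb E\,\frac{F_g(u,\xi)^2}{F_1(u,\xi)},\qquad F_g(u,\xi)=\int g(x)\,e^{u\,\xi\cdot x-u^2|x|^2/2}\,d\nu(x).$$

The $l$-th Taylor coefficient in $u$ of the exponential lies in $\mathcal P_l$ as a function of $x$. The terms with $l\le k$ therefore integrate to zero against $g$. We bound the Taylor remainder using $u|\xi||x|\le u^2|\xi|^2+|x|^2/4$. For $u\le1/4$ this gives

$$|F_g(u,\xi)|\lesssim u^{k+1}(1+|\xi|)^{2k+2}e^{|\xi|^2/16}.$$

Jensen's inequality gives $F_1(u,\xi)\ge e^{-O(1+|\xi|)}$, and the claim follows.

Gaussian convolution is injective, so $N_0>0$. From (4), (5) and (6),

$$N_1'\le-\frac{N_1^2}{N_0}-\frac{N_1}{1+s}.$$

Hence $\Lambda(s)=(1+s)N_1/N_0$ is nonincreasing, and $(\log N_0)'=-\Lambda/(1+s)$. If $\Lambda(s_0)<k+1$ for some $s_0$, then $N_0(s)\gtrsim s^{-\Lambda(s_0)}$ for large $s$, which contradicts the first step. Thus $\Lambda\ge k+1$ everywhere. Integrate from $s_0$ to $s$, use $N_0(s_0)\le1$, and let $s_0\downarrow0$. ∎

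### B.4 Proof of Theorem 3

We may assume that $\mathbb E_\nu f=0$, so that $\|f\|_{L^2(\nu)}\le\sqrt\tau$ by (F1). We may also assume that $f\notin\mathcal P_k$. Let $g$ be the residual of the projection of $f$ on $\mathcal P_k$, normalized in $L^2(\nu)$. It has polynomial growth, and the distance we must bound equals $\mathbb E_\nu[fg]$.

Take $s=1/(64\tau Q^2)$ and write $w_l=w_l(g_s)$. By Lemma 7,

$$w_0\le(1+s)^{-k/2}\le e^{-ks/4}\le e^{-Q}.$$

The measure $\nu^{s,z+sw}$ is the tilt of $\nu^{s,z}$ by $w$. With $\mathcal A_l$ the Appell tensors of $\nu^{s,z}$, Lemma 6(i) gives

$$\mathbb E_{\nu^{s,z}}[g\mathcal A_l]=s^l\,\nabla^lg_s(z),\qquad w_l\le l!. \tag{8}$$

We now interpolate between $l=0$ and $l=Q$. Let $M_l=\prod_{i=0}^{l-1}(4Q-i)$. If the maximum of $w_l/M_l$ over $0\le l\le Q$ were attained at some $0<l<Q$, then (7) would give

$$(4Q-l+1)^2=\Big(\frac{M_l}{M_{l-1}}\Big)^2\le\Big(\frac{M_{l+1}}{M_l}\Big)^2+1=(4Q-l)^2+1,$$

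which is false. So the maximum is attained at an endpoint. Since $w_Q/M_Q\le Q!/(3Q)^Q\le e^{-Q}$, we obtain

$$w_l\le(4Q)^l\,e^{-Q}\qquad(0\le l\le Q).$$

Finally, expand $f$ under $\nu^{s,z}$ by Lemma 6(ii), multiply by $g$, use (8), and average over $z\sim\nu_s$. Since $\sqrt{\tau s}=1/(8Q)$,

$$\begin{aligned}\mathbb E_\nu[fg]&\le\sqrt\tau\,w_0+\sum_{l=1}^{Q-1}(\tau s)^{l/2}w_l+Q!\,(\tau s)^{Q/2}\\&\le\sqrt\tau\,e^{-Q}+e^{-Q}\sum_{l\ge1}2^{-l}+8^{-Q}\ \le\ 3\sqrt\tau\,e^{-Q}.\qquad∎\end{aligned}$$

## C Proof of Theorem 4

Take $\tau$ from Proposition 2, according to the case. In both cases $\tau\le B^2$. Let $\nu=e^{-W}$ now be the law of $\tilde x=x+\sigma Z$. Applying (4) to $\alpha$ with $s=\sigma^2\le1$ gives $\frac12\mathrm{Id}\preceq\nabla^2W\preceq\sigma^{-2}\mathrm{Id}$.

Put $\mathcal I=\|\mathbb E_\nu[\nabla W\nabla W^\top]\|$. If $h$ and $\nabla h$ have polynomial growth, then

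$$|\mathbb E_\nu\nabla h|=|\mathbb E_\nu[h\nabla W]|\le\sqrt{\mathcal I}\,\|h\|_{L^2(\nu)}. \tag{9}$$

### C.1 The smoothed design

**Lemma 8.** *(i) We have $\mathcal I\le\sigma^{-2}$ and $\sigma\sqrt{\mathcal I}\le CB\sigma^{1/3}$. If $\alpha\in\mathcal S_\kappa$, then also $\mathcal I\le\kappa$.*

*(ii) For $p\in\mathcal P_k$, we have $\|\nabla p\|_{L^2(\nu)}\le\sqrt k\,\sigma^{-1}\|p\|_{L^2(\nu)}$.*

*Proof.* (i) The first bound is (F2). If $\alpha=e^{-W_\alpha}\in\mathcal S_\kappa$, then $\nabla W(\tilde x)=\mathbb E[\nabla W_\alpha(x)\,|\,\tilde x]$, and (F2) for $\alpha$ gives $\mathcal I\le\kappa$.

For the remaining bound, let $X,X',X''$ be independent with law $\nu$. Integration by parts gives $\mathbb E[\nabla W(X)\cdot(X-z)]=d$ for every $z$. So the Bregman divergence

$$\mathcal B(X',X)=W(X')-W(X)-\nabla W(X)\cdot(X'-X)\ge0$$

has mean $d$. By convexity, $W(X)-\min W$ has mean at most $d$. Now

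$$\nabla W(X)\cdot(X'-X'')=W(X')-W(X'')-\mathcal B(X',X)+\mathcal B(X'',X),$$

so the left side has absolute mean at most $4d$. For a fixed vector $v$, (F3) and $\mathrm{Cov}(\nu)\succeq\mathrm{Id}/\kappa$ give $\mathbb E|v\cdot(X'-X'')|\ge c|v|/\sqrt\kappa$. Hence $\mathbb E|\nabla W|\le Cd\sqrt\kappa$.

Also $\nabla W(\tilde x)=\mathbb E[Z|\tilde x]/\sigma$, so $\mathbb E|\nabla W|^4\le3d^2\sigma^{-4}$. Hölder's inequality gives

$$\mathcal I\le(\mathbb E|\nabla W|)^{2/3}(\mathbb E|\nabla W|^4)^{1/3}\le CB^2\sigma^{-4/3}.$$

(ii) Let $p$ have degree exactly $j\ge1$, and use (7) for $\alpha$ with $s=\sigma^2$. The ratios $t_l=w_{l+1}(p)/w_l(p)$ satisfy $t_{l-1}^2\le t_l^2+1$ for $1\le l\le j$, and $t_j=0$. Hence $t_0^2\le j$. ∎

### C.2 Bias

Let $Q$ be an integer with $k\ge512\tau Q^3$. After rescaling by $\sqrt2$, Theorem 3 and Proposition 2 show that $\theta\cdot m$ is within $5\sqrt\tau e^{-Q}$ of $\mathcal P_k$ in $L^2(\nu)$, for every unit vector $\theta$. Proposition 2 also gives $\|\theta\cdot(m(x)-m(\tilde x))\|_{L^2}\le\sigma\sqrt{d\tau}$. Put

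$$\Delta=\sigma\sqrt{d\tau}+5\sqrt\tau\,e^{-Q}.$$

Let $p(\tilde x)$ be the coordinatewise $L^2$ projection of $y$ on polynomials of degree at most $k$ in $\tilde x$. The residual $y-m(x)$ is orthogonal to all functions of $(x,Z)$, so $p(\tilde x)$ is also the projection of $m(x)$. Therefore

$$\|\theta\cdot(p(\tilde x)-m(x))\|_{L^2}\le\Delta,\qquad\|\theta\cdot(p-m)\|_{L^2(\nu)}\le\Delta .$$

Let $\bar J=\mathbb E\nabla p(\tilde x)$ and $\bar R=\mathbb E(y-p(\tilde x))(y-p(\tilde x))^\top$. For $\bar J$ we use (9) and $|\nabla^2(\theta\cdot m)|\le2\tau$. For $\bar R$ we use the orthogonality above. This gives

$$\|\bar J-J\|\le\sqrt{\mathcal I}\,\Delta+2\tau\sigma\sqrt d,\qquad0\preceq\bar R-R\preceq\Delta^2\,\mathrm{Id}. \tag{10}$$

### C.3 Concentration bounds

The estimator is unchanged by translating $y$, so assume that $\mathbb Ey=0$. Let $\Phi$ be the vector formed by an orthonormal basis of $\mathcal P_k$ in $L^2(\nu)$. Its length lies between $d$ and $(2d)^k$.

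Let $G_n,H_n,L_n,M_n$ be the sample averages of

$$\Phi\Phi^\top,\qquad\Phi y^\top,\qquad\nabla\Phi,\qquad yy^\top,$$

with $\Phi$ evaluated at $\tilde x$. Denote their means by $\mathrm{Id},H,L,M$. When $G_n$ is invertible,

$$J_n=L_nG_n^{-1}H_n,\qquad R_n=M_n-H_n^\top G_n^{-1}H_n.$$

Likewise $\bar J=LH$ and $\bar R=M-H^\top H$. We have $\|H\|\le1$ by (F1), and $\|L\|\le1/\sigma$ by (9).

By (F3) and Lemma 8(ii), every entry of the four averaged quantities has second moment at most $C^k\sigma^{-2}$. Apply Markov's inequality to the sum of the squared Frobenius errors. With probability at least $1-\eta$, all four averages are within

$$\zeta=\frac{C^k(2d)^k}{\sigma\sqrt{n\eta}}$$

of their means. If $\zeta\le1/2$, it follows that $\|J_n-\bar J\|\le C\zeta/\sigma$ and $\|R_n-\bar R\|\le C\zeta$. If moreover $\zeta\le c/(\kappa\tau)$, then $R_n\succeq\mathrm{Id}/(4\kappa\tau)$, by (10) and Proposition 2.

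Since $J=\Theta R$, we have

$$J_nR_n^{-1}-\Theta=\big(J_n-J+\Theta(R-R_n)\big)R_n^{-1}.$$

Multiplying by $\epsilon/2$ and using $\|A\|\le1$ gives

$$\|A_n-A\|\le C\kappa\tau\Big(\sqrt{\mathcal I}\,\Delta+\Delta^2+\tau\sigma\sqrt d+\frac\zeta\sigma\Big)\le B^C\sigma^{1/3}+C\kappa\tau^2(1+\sqrt{\mathcal I})\,e^{-Q}+\frac{B^C\zeta}\sigma,$$

where the last step uses Lemma 8(i). We choose the constants in order.

1. Take $C_0$ large enough that the first term is at most $1/(3B)\le\delta/3$.
2. In case (a), $\mathcal I\le B^{2C_0}$, and $Q=\lceil C\log B\rceil$ makes the second term at most $\delta/3$. In case (b), $\mathcal I\le\kappa$, and $Q=\lceil C\log(2\kappa/(\epsilon\delta))\rceil$ does so. Take $C_1$ large enough that $k\ge512\tau Q^3$ and $(2d)^k\ge B$.
3. Take $C_2$ large enough that the conditions on $\zeta$ hold and the third term is at most $\delta/3$. This is possible because $(2d)^k\ge B$.

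Thus $\|A_n-A\|\le\delta$. The operator norm bounds every entry, which gives the statement on the support. ∎

## D Proof of Theorem 5

We construct plans with densities of the form $\exp(x^\top A^{(j)}y/\epsilon)$ times a function of $x$ times a function of $y$. Their marginal potentials will have Hessians between $\frac12\mathrm{Id}$ and $2\,\mathrm{Id}$. Dividing both variables by $\sqrt2$ then gives plans of the form (1) with marginals in $\mathcal S_4$. All log-densities below grow at most quadratically, so the potentials in (1) are integrable.

Let $d_0=d-1$, and write $x=(u,x')$ and $y=(v,y')$. Define $\rho\in(0,1)$ by $\rho/(1-\rho^2)=1/\epsilon$. Then $h=1-\rho$ satisfies $\epsilon/3\le h\le\min(\epsilon/2,\,2/5)$. Under both hypotheses, $x'$ and $y'$ are standard Gaussian vectors with cross-covariance $\rho\,\mathrm{Id}$. Their joint density has the interaction term $x'\cdot y'/\epsilon$. We take $C_3$ large enough that $r\ge1$.

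### D.1 A kernel that is flat at $0$ and at $\rho$

For $0\le\lambda\le1$, let

$$b(q)=\frac{q(\rho-q)}{1-\rho q},\qquad K(q)=\lambda^2\int_0^qb(t)^r\,dt=\sum_{a>r}K_aq^a .$$

Since $1-\rho q\ge h$ on $[-1,1]$,

$$|K(q)-K(\rho)|\le2\big(|q-\rho|/h\big)^r\qquad(-1\le q\le1). \tag{11}$$

*Size of the coefficients.* For complex $q$ with $|q|\le1+h/(2r)$, we have $|1-\rho q|\ge h/2$. The identity

$$|\rho-q|^2-|1-\rho q|^2=(1-\rho^2)(|q|^2-1)$$

then gives $|b(q)|\le1+C/r$ on this disc. Cauchy's estimate yields $|K_a|\le C\lambda^2(1+h/(2r))^{-a}$. Hence

$$\omega:=\sum_aa^3|K_a|^{1/2}\le C\lambda\,(r/\epsilon)^4 .$$

We restrict to $\lambda\le\lambda_0=c(\epsilon/r)^4$, with $c$ so small that $\omega$ is below the universal thresholds needed in D.2. In particular, $V=\sum_a|K_a|\le\omega^2\le1$.

*Size of $K(\rho)$.* We have $b\ge0$ on $[0,\rho]$. For $\sqrt h\le t\le\frac54\sqrt h$,

$$b(1-t)\ge(1-t)\,\frac{t-h}{t+h}\ge e^{-C\sqrt h}.$$

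Therefore $K(\rho)\ge c\lambda^2\sqrt\epsilon\,e^{-Cr\sqrt\epsilon}$.

### D.2 The two hypotheses

**The plan for $A^{(1)}$.** Let $(u,v)$ be a centered Gaussian pair independent of $(x',y')$, with variances $1+V$ and covariance $K(\rho)$. Call the joint law $\pi^{(1)}$. Its marginals have the required Hessians. The coefficient of $uv$ in its log-density is

$$\vartheta(\lambda)=\frac{K(\rho)}{(1+V)^2-K(\rho)^2}\ge\frac{K(\rho)}4 .$$

Take $c_3$ small and then $C_3$ large. Using $\log^8(1/\delta)\le C\delta^{-1/4}$, we get

$$\epsilon\,\vartheta(\lambda_0)\ge c\,\epsilon^{3/2}(\epsilon/r)^8e^{-Cr\sqrt\epsilon}\ge c\,\epsilon^{14}\sqrt\delta\ge\delta .$$

Since $\vartheta$ is continuous and $\vartheta(0)=0$, we can fix $\lambda\le\lambda_0$ with $\epsilon\,\vartheta(\lambda)=\delta$. Then $\pi^{(1)}$ has cost $A^{(1)}$.

**Random functions.** Let $G_a\in(\mathbb R^{d_0})^{\otimes a}$ be independent tensors with independent standard Gaussian entries. On the closed unit ball, define

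$$F(z)=\sum_a|K_a|^{1/2}\langle G_a,z^{\otimes a}\rangle,\qquad\bar F(z)=\sum_a\mathrm{sign}(K_a)\,|K_a|^{1/2}\langle G_a,z^{\otimes a}\rangle .$$

For unit vectors $z,z'$ with $q=z\cdot z'$,

$$\mathbb EF(z)F(z')=\mathbb E\bar F(z)\bar F(z')=\sum_a|K_a|q^a,\qquad\mathbb EF(z)\bar F(z')=K(q). \tag{12}$$

Let $\|G_a\|_{\rm inj}$ be the supremum of $\langle G_a,z_1\otimes\dots\otimes z_a\rangle$ over unit vectors $z_i$. We have $1-\prod_iq_i\le\sum_i(1-q_i)$ on $[-1,1]^a$. The Sudakov–Fernique comparison with a sum of $a$ independent linear Gaussian processes therefore gives $\mathbb E\|G_a\|_{\rm inj}\le a\sqrt{d_0}$. By Markov's inequality, the event

$$\mathcal E=\Big\{\sum_aa^2|K_a|^{1/2}\|G_a\|_{\rm inj}\le20\,\omega\sqrt{d_0}\Big\}$$

has probability at least $19/20$. On $\mathcal E$, both series converge uniformly together with two derivatives. Their values, gradients and Hessian operator norms are at most $20\omega\sqrt{d_0}$.

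Fix a smooth radial map $\Pi$ from $\mathbb R^{d_0}$ to the closed unit ball, with $\Pi(z)=z/|z|$ for $|z|\ge1/2$. Its first two derivatives can be bounded in operator norm by a universal constant. Put $T=\sqrt{d_0}$, $f(x')=F(\Pi(x'/T))$ and $\bar f(y')=\bar F(\Pi(y'/T))$. On $\mathcal E$,

$$|f|\le C\omega T,\qquad|\nabla f|\le C\omega,\qquad\|\nabla^2f\|\le C\omega/T, \tag{13}$$

and the same bounds hold for $\bar f$.

**The plans for $A^{(0)}$.** Choose a smooth $\chi$ with $\chi(u)=u$ on $[-T,T]$ and

$$|\chi(u)|\le\min(|u|,CT),\qquad|\chi'|\le C,\qquad|\chi''|\le C/T.$$

Let $p_t$ be the probability density $\exp(-u^2/2+t\chi(u)-\ell(t))$. For $|t|\le C\omega T$ and small $\omega$, its potential has second derivative at least $1/2$. Hence $|\ell'(t)|\le CT$, and (F1) gives $\ell''(t)=\mathrm{Var}_{p_t}\chi\le C$.

For $G\in\mathcal E$, define $\pi_G$ by drawing $u\sim p_{f(x')}$ and $v\sim p_{\bar f(y')}$, independently given $(x',y')$. The only term of its log-density that involves both $x$ and $y$ is $x'\cdot y'/\epsilon$. So $\pi_G$ has cost $A^{(0)}$.

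Up to a constant, its first marginal has potential $|x|^2/2-f(x')\chi(u)+\ell(f(x'))$. The Hessian differs from the identity by the blocks

$$-f\chi'',\qquad-\chi'\nabla f,\qquad(\ell'(f)-\chi)\nabla^2f+\ell''(f)\nabla f\nabla f^\top .$$

By (13), each block has norm at most $C\omega$. For small $\omega$ the Hessian thus lies between $\frac12\mathrm{Id}$ and $2\,\mathrm{Id}$. The same argument applies to the second marginal.

### D.3 Indistinguishability

Let $P_0$ be the average of $\pi_G^{\otimes n}$ over $G$ conditioned on $\mathcal E$, and let $P_1=(\pi^{(1)})^{\otimes n}$. Let $\tilde P$ be the law of the data when $G$ is not conditioned and

$$u_i=F(x_i'/|x_i'|)+\xi_i,\qquad v_i=\bar F(y_i'/|y_i'|)+\xi_i',$$

with independent standard Gaussian variables $\xi_i,\xi'_i$.

*Comparing $P_0$ and $\tilde P$.* On $\mathcal E$ we have $|f|,|\bar f|\le T/2$ for small $\omega$. For $|t|\le T/2$, the functions $e^{-u^2/2+t\chi(u)-t^2/2}$ and $e^{-(u-t)^2/2}$ agree on $[-T,T]$. Outside this interval both are at most $e^{-(|u|-|t|)^2/2}$. Thus $\mathrm{TV}(p_t,\mathcal N(t,1))\le Ce^{-cd}$. Also $\mathbb P(|x'|<T/2)\le e^{-cd}$, and removing the conditioning on $\mathcal E$ costs at most $1/20$. Therefore

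$$\mathrm{TV}(P_0,\tilde P)\le\frac1{20}+Cne^{-cd}\le\frac1{10}.$$

The last inequality holds for large $C_3$, because $d\ge C_3$ and $\log n\le\sqrt d\log d$.

*Comparing $\tilde P$ and $P_1$.* The vectors $(x_i',y_i')_{i\le n}$ have the same law under both. Given these vectors, $(u_i,v_i)_{i\le n}$ is a centered Gaussian vector under both, with covariances $\tilde\Gamma\succeq\mathrm{Id}$ and $\Gamma_1\succeq\mathrm{Id}$. Put $D=\tilde\Gamma-\Gamma_1$. The symmetrized conditional KL divergence equals

$$\tfrac12\operatorname{tr}\big(D\,\Gamma_1^{-1}D\,\tilde\Gamma^{-1}\big)\le\tfrac12|D|^2.$$

By (12), the entries of $D$ are of three kinds.

- The diagonal entries vanish.
- The entry for $(u_i,v_i)$ is $K(q)-K(\rho)$, where $q$ is the cosine of the angle between $x_i'$ and $y_i'$.
- An entry for two different samples is at most $|q|^r$ in absolute value, where $q$ is the cosine between two independent Gaussian vectors.

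Consider two standard Gaussian vectors in $\mathbb R^{d_0}$ with cross-covariance $\varrho\,\mathrm{Id}$, and let $q$ be their cosine. Bernstein's inequality for their squared norms and their inner product gives $\mathbb P(|q-\varrho|>t)\le6e^{-cd_0t^2}$ for $0<t\le2$. Hence $\mathbb E|q-\varrho|^{2r}\le(Cr/d)^r$. Using this with $\varrho=\rho$ in (11), and with $\varrho=0$, we obtain

$$\mathrm{KL}(\tilde P\,|\,P_1)\le n^2\Big(\frac{Cr}{\epsilon^2d}\Big)^r\le\Big(\frac{Cr}{\epsilon^2\sqrt d}\Big)^r\le\frac1{200},$$

since $n\le d^{r/4}$ and $d\ge C_3r^2/\epsilon^4$ with $C_3$ large.

Pinsker's inequality gives $\mathrm{TV}(\tilde P,P_1)\le1/20$, so $\mathrm{TV}(P_0,P_1)\le3/20$. For any test, the error probabilities under $P_0$ and $P_1$ therefore sum to at least $17/20$, and one of them exceeds $1/3$. If it is the one under $P_0$, then the error also exceeds $1/3$ under $\pi_G^{\otimes n}$ for some $G\in\mathcal E$. ∎
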